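\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newcommand\fo{\mathfrak{o}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Ql{\Q_\ell}
\newcommand\cM{\mathcal{M}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\HM{H_\cM}
\newcommand\HMO{H_{\cM/\fo}}
\newcommand\HMnr{H_{\cM,nr}}
\newcommand\Fbar{\overline F}
\newcommand\Ubar{\overline U}
\newcommand\isomarrow{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ch}{ch}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\title{Integral and unramified elements of $K$-theory for products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
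\maketitle
\begin{abstract}
  We give a short proof of Scholl's theorem that the integral and the
  unramified motivic cohomology of a product of $d$ curves over a number
  field agree in weights $n\ge d$. It needs no monodromy-weight theorem,
  invariant cycle theorem or duality, and all it requires of the fibres of
  a regular model is that they can be cut into products of smooth curves.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the following
theorem of Scholl \cite[Theorem 1.1]{SII}.

\begin{thm}
  \label{thm:main}
  Let $C_1,\dots,C_d$ be smooth projective curves over a number field $F$
  with ring of integers $\fo$, and let $M$ be a direct summand of the Chow
  motive $h(C_1\times\dots\times C_d)$. If $n\ge d$ and $0<i\le 2n-1$, then
  \[
  \HMO^i(M,n)=\HMnr^i(M,n).
  \]
\end{thm}

Here are the definitions. For $U$ smooth and projective over $F$, the
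motivic cohomology $\HM^i(U,n)$ is the Adams eigenspace of weight $n$ in
$K_{2n-i}(U)\otimes\Q$. The integral subspace $\HMO^i(U,n)$ is constructed
in \cite[\S1]{SI}. We use its two defining properties: it is respected by
morphisms of Chow motives, and it is the image of $\HM^i(X,n)$ whenever $X$
is a regular, proper and flat model of $U$ over $\fo$.

Suppose that $i<2n$, and put $\Ubar=U\otimes\Fbar$ and
$V_\ell=H^{i-1}(\Ubar,\Ql(n))$. The Chern character sends
$\xi\in\HM^i(U,n)$ to a class $\reg_\ell(\xi)$ in the continuous cohomology
$H^i(U,\Ql(n))$ of \cite{JC}. This class dies on $\Ubar$, so the
Hochschild--Serre spectral sequence attaches to it an element
$AJ_\ell(\xi)\in H^1(F,V_\ell)$. For a finite place $v\nmid\ell$, we call
$\xi$ \emph{unramified at $(v,\ell)$} if $AJ_\ell(\xi)$ restricts to zero on
an inertia group at $v$. The classes unramified at all such pairs form
$\HMnr^i(U,n)$. For a summand $M$ of $h(U)$, each of these groups is obtained
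by applying the projector which defines $M$.

The proof in \cite{SII} is the only one we know of (see \cite{Sb} for a
conditional treatment of general motives). It has two parts. The first
relates the ramification of $AJ_\ell(\xi)$ to the boundary of $\xi$ on the
special fibre of a regular model. This goes through the dual of the
specialisation map, by a compatibility which occupies \cite[\S\S3--4]{SII},
and invokes the local invariant cycle theorem, deduced from the
monodromy-weight conjecture for products of curves. The second part shows
that $\ell$-adic homology detects the boundary. For this one describes the
motives of all intersections of components in Deligne's desingularisation
\cite{DeFM,SMM}, and compares two spectral sequences using results of
Soul\'e \cite{SoK}.

We keep Scholl's division of the problem and replace both arguments. For the
first part, we observe that $\xi$ is unramified exactly when its regulator
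\emph{vanishes} over the maximal unramified extension. Naturality of the Chern
character then suffices. For the second, we use locally closed strata instead
of closed ones. A single blowup, all of whose charts are alike, gives a
regular model whose fibres are disjoint unions of products of smooth
curves, and the five lemma does the rest.

Besides the usual formalism of $K$-theory and \'etale cohomology
(localisation, absolute purity, Riemann--Roch and weights), we use semistable
reduction for curves and Tate's theorem on divisors on a product of two curves
over a finite field. Both also underlie \cite{SII}. The Frobenius argument of
Lemma \ref{lem:soule} is Soul\'e's, and is included in full; compare also
\cite{Ge}. Passing from projective to open varieties by d\'evissage is familiar
from \cite[\S12]{JMM} and \cite{Ka}. The blowup is a variant of those in
\cite[Lemme 5.5]{DeFM} and \cite[\S6]{GS}; in toric terms it is the barycentric
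subdivision of a cube.

\section{Preliminaries}
\label{sec:prelim}

Fix a finite place $v$ of $F$ and a prime $\ell$ with $v\nmid\ell$. Let
$A=\fo_{(v)}$ be the local ring at $v$, with uniformiser $\pi$ and residue field
$k$ of order $q$. Let $\tilde A\subset\Fbar$ be a strict Henselisation of $A$.
Its fraction field is the fixed field of an inertia group
$I\subset\Gal(\Fbar/F)$, and the geometric Frobenius $\phi\in\Gal(\bar k/k)$
acts on it. For an $A$-scheme $W$ write $\tilde W=W\otimes_A\tilde A$. If $W$ is
a $k$-scheme, this is $W\otimes_k\bar k$.

Let $W$ be regular and quasi-projective over $A$, not necessarily flat, and let
$Z\subset W$ be closed. Put
\begin{align*}
  H^a_{\cM,Z}(W,b)&=\text{the weight $b$ part of }K^Z_{2b-a}(W)\otimes\Q,\\
  H^a_{\ell,Z}(W,b)&=\text{the generalised $1$-eigenspace of $\phi$ on }
  H^a_{\tilde Z}(\tilde W,\Ql(b)),
\end{align*}
omitting $Z$ when $Z=W$. The spaces $H^a_{\tilde Z}(\tilde W,\Ql(b))$ have
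finite dimension \cite[``Finitude'']{SGA}, so passing to the generalised
eigenspace preserves exact sequences. A class pulled back from $W$ is fixed by
$\phi$. Hence the Chern character with supports \cite{Gi} gives a $\Ql$-linear map
\[
\ch\colon H^a_{\cM,Z}(W,b)\otimes\Ql\to H^a_{\ell,Z}(W,b).
\]
We need two standard properties.
\begin{itemize}
\item[(L)] \emph{Localisation.} For $Z'\subset Z$ closed, both theories have
  long exact sequences
  \[
  \cdots\to H^a_{Z'}(W,b)\to H^a_Z(W,b)\to
  H^a_{Z\setminus Z'}(W\setminus Z',b)\to H^{a+1}_{Z'}(W,b)\to\cdots
  \]
  and $\ch$ is a map of long exact sequences.
\item[(P)] \emph{Purity.} For $Z$ regular of pure codimension $c$, both theories
  have Gysin isomorphisms $H^{a-2c}(Z,b-c)\isomarrow H^a_Z(W,b)$, and these
  commute with $\ch$.
\end{itemize}
See \cite{SoOp} for the statements in $K$-theory and \cite{Fu} for $\ell$-adic
purity. The compatibility in (L) is the naturality of $\ch$. That in (P) is the
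leading term of the Riemann--Roch formula for a closed immersion, for which see
\cite{Gi} and, for regular schemes of mixed characteristic, \cite{Dg}.

\begin{lem}
  \label{lem:unram}
  Let $U/F$ be smooth and projective, and let $i<2n$. A class
  $\xi\in\HM^i(U,n)$ is unramified at $(v,\ell)$ if and only if $\ch(\xi)=0$ in
  $H^i_\ell(U,n)$.
\end{lem}

\begin{proof}
  The group $I$ has $\ell$-cohomological dimension $1$. So the
  Hochschild--Serre spectral sequence for $\Ubar\to\tilde U$ has only two
  columns, and gives an exact sequence
  \[
  0\to H^1(I,V_\ell)\to H^i(\tilde U,\Ql(n))\to H^i(\Ubar,\Ql(n)).
  \]
  By functoriality of the spectral sequence for $\tilde U\to U$, the
  injection sends $AJ_\ell(\xi)|_I$ to the pullback of $\reg_\ell(\xi)$, which is
  $\ch(\xi)$.
\end{proof}

Now let $X$ be a regular, projective and flat model of $U$ over $A$, with special
fibre $Y$. Write $\partial_v\colon\HM^i(U,n)\to H^{i+1}_{\cM,Y}(X,n)$ for the
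boundary map.

\begin{prop}
  \label{prop:criterion}
  Suppose that $i<2n$ and that $\ch$ is injective on $H^{i+1}_{\cM,Y}(X,n)$. Then
  $\xi\in\HM^i(U,n)$ is unramified at $(v,\ell)$ if and only if
  $\partial_v\xi=0$.
\end{prop}

\begin{proof}
  Proper base change gives $H^i(\tilde X,\Ql(n))=H^i(\tilde Y,\Ql(n))$. The weights
  of this space are at most $i-2n<0$ by \cite[3.3.4]{DeW2}, so
  $H^i_\ell(X,n)=0$. Thus (L) gives a commutative diagram with exact bottom row
  \[
  \xymatrix{
    & \HM^i(U,n)\ar[r]^-{\partial_v}\ar[d]_{\ch}
    & H^{i+1}_{\cM,Y}(X,n)\ar[d]^{\ch}\\
    0\ar[r] & H^i_\ell(U,n)\ar[r] & H^{i+1}_{\ell,Y}(X,n).
  }
  \]
  The bottom and right sides of the square are injective, so the other two sides
  have the same kernel. Now apply Lemma \ref{lem:unram}.
\end{proof}

This is Jannsen's criterion, recorded in \cite[Corollary 2.4]{SII}, without its
hypothesis on invariant cycles. It remains to find a model for which the
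injectivity holds.

By a \emph{punctured curve} over $k$ we mean the complement of a finite, possibly
empty, set of rational points in a smooth projective geometrically connected
curve. An example is $\mathbb G_m$. We say that a $k$-scheme $Y$ is
\emph{stratified by products of curves} if it has closed subsets
$\emptyset=Y_0\subset Y_1\subset\dots\subset Y_t=Y$ such that each
$Y_\alpha\setminus Y_{\alpha-1}$, with its reduced structure, is a product of
punctured curves. The empty product $\Spec k$ is allowed. The next two
propositions are proved in \S\ref{sec:model} and \S\ref{sec:comparison}.

\begin{prop}
  \label{prop:model}
  Let $U$ be a product of smooth projective geometrically connected curves over
  $F$. After a finite extension of $F$, there is a regular, projective and flat
  model of $U$ over $\fo$ whose closed fibres are all stratified by products of
  curves. One extension can be chosen to serve for finitely many such $U$.
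\end{prop}

\begin{prop}
  \label{prop:comparison}
  Let $X$ be regular, and projective and flat of pure relative dimension $d$ over
  $A$. If its special fibre $Y$ is stratified by products of curves, then
  \[
  \ch\colon H^a_{\cM,Y}(X,n)\otimes\Ql\to H^a_{\ell,Y}(X,n)
  \]
  is bijective for all $a$ and all $n\ge d$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  It is enough to treat $M=h(U)$ with $U=\prod C_j$. Over some finite extension,
  $U$ becomes a disjoint union of products of geometrically connected curves.
  So there is a finite extension $F'/F$ such that $U'=U\otimes F'$ has a model $X$
  as in Proposition \ref{prop:model} over the integers of $F'$. Let
  $f\colon U'\to U$ be the projection, and let $\xi\in\HM^i(U,n)$.

  The scheme $X$ is also a regular model over $\fo$ of the $F$-scheme $U'$. The maps
  $f^*$ and $f_*$ come from morphisms of motives over $F$, and $f_*f^*=[F':F]$.
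  Hence $\xi$ is integral if and only if $f^*\xi$ comes from $\HM^i(X,n)$. By the
  localisation sequence
  \[
  \HM^i(X,n)\to\HM^i(U',n)\xrightarrow{(\partial_{v'})}
  \bigoplus_{v'}H^{i+1}_{\cM,X_{v'}}(X,n),
  \]
  where $X_{v'}$ is the fibre at the finite place $v'$ of $F'$, this means that
  $\partial_{v'}f^*\xi=0$ for all $v'$. The summand at $v'$ is unchanged by
  localising the base at $v'$. So by Propositions \ref{prop:criterion} and
  \ref{prop:comparison}, for any $\ell$ prime to $v'$ we have
  $\partial_{v'}f^*\xi=0$ if and only if $f^*\xi$ is unramified at $(v',\ell)$.
  This last condition says that $\xi$ is unramified at $(v,\ell)$, where $v$ is the
  place below $v'$, since restriction to an open subgroup of $I$ is injective on
  $H^1(I,V_\ell)$.
\end{proof}

The proof shows that one prime $\ell$ at each place is enough to test integrality.

\section{A regular model}
\label{sec:model}

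We prove Proposition \ref{prop:model}, for $U=C_1\times\dots\times C_d$.

By the semistable reduction theorem we may assume that each $C_j$ has a projective
flat model whose fibres are at worst nodal. Make a further extension, ramified above
the finitely many places with singular fibres, over whose residue fields all
components, nodes and branches are rational. Each node then has a formal equation
$xy=\pi^t$ with $t\ge2$, and the minimal resolution replaces it by a chain of $t-1$
projective lines (see \cite[\S\S10.3--10.4]{Liu}). We obtain regular projective
models $D_j/\fo$ whose fibres are reduced normal crossings divisors, with smooth
geometrically connected components meeting at rational points. This can be done for
any finite set of curves at once, and no further extension will be needed.

Put $X'=D_1\times_\fo\dots\times_\fo D_d$, and let $\cI_j\subset\mathcal O_{X'}$ be
the pullback of the ideal of the finite set of nodes in the fibres of $D_j$. We take
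$X$ to be the blowup of $X'$ along
\[
\cJ=\prod_{1\le j\le h\le d}(\cI_j+\cI_h).
\]
It is integral, projective and flat over $\fo$, with generic fibre $U$. To study it
at a place $v$, we work over $A=\fo_{(v)}$.

\paragraph{Reduction to a product of nodes.}
The special fibre of $D_j$ is the disjoint union of its nodes and of the components
of its smooth locus, which are punctured curves. Taking products and ordering them
by dimension stratifies the special fibre of $X'$. Up to the order of the factors,
a stratum has the form
\[
S=\{P_1\}\times\dots\times\{P_r\}\times B_{r+1}\times\dots\times B_d,
\]
with nodes $P_j$ and punctured curves $B_j$. At $P_j$ choose equations $x_j$, $y_j$
for the two components, with $x_jy_j=\pi$. They generate the maximal ideal, and
define an \'etale map from a neighbourhood $E_j$ of $P_j$ to
$\Spec A[x_j,y_j]/(x_jy_j-\pi)$. Shrink $E_j$ so that $P_j$ is its only point over
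the origin. For $j>r$ let $E_j$ be the smooth locus of $D_j$ over $A$. Then
$E=\prod E_j$ is a neighbourhood of $S$ with a smooth map to
\[
T=\Spec R,\qquad
R=A[x_1,y_1,\dots,x_r,y_r]/(x_1y_1-\pi,\dots,x_ry_r-\pi),
\]
which sends $S$ to the origin. On $E$, the ideal $\cJ$ is the pullback of
\[
J=\prod_{1\le j\le h\le r}(x_j,y_j,x_h,y_h).
\]
Let $T'$ be the blowup of $T$ along $J$, and $\Phi$ its fibre over the origin.
Blowing up commutes with flat base change. So the part of $X$ over $E$ is smooth
over $T'$, and the part over $S$ is $S\times_k\Phi$. It therefore suffices to show
that $T'$ is regular and that $\Phi$ is stratified by powers of $\mathbb G_m$. This
is trivial if $r=0$, so let $r\ge1$.

\paragraph{The charts.}
In a local ring of $T'$ the ideal $J$ becomes invertible. Hence so does each of its
factors, which is then generated by one of its listed generators. Using the factors
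with $j=h$, we may exchange some $x_j$ with $y_j$ so that $x_j\mid y_j$ for all $j$.
Using the others, we may then permute the indices so that
$x_1\mid x_2\mid\dots\mid x_r$. Now $J$ is generated by $g=\prod_{j\le h}x_j$. Thus
$T'$ is covered by the chart $\Omega=\Spec R[J/g]$ and its translates under these
symmetries.

The ring $R[J/g]$ is generated over $R$ by the fractions $x_h/x_j$ and $y_h/x_j$ with
$j\le h$. Put
\[
z_1=x_1,\qquad z_j=x_j/x_{j-1}\quad(1<j\le r),\qquad w=y_r/x_r.
\]
Then
\[
x_h=z_1\cdots z_h,\qquad y_h=x_h\,(z_{h+1}\cdots z_r)^2\,w,
\]
so all these fractions are monomials in $z_1,\dots,z_r,w$. This gives a surjection
\[
A[z_1,\dots,z_r,w]\big/\big((z_1\cdots z_r)^2w-\pi\big)\longrightarrow R[J/g].
\]
It is an isomorphism, because the source has no $\pi$-torsion and both sides become
$F[z_1^{\pm1},\dots,z_r^{\pm1}]$ when $\pi$ is inverted. Where all the $z_j$ are
invertible, $\Omega$ is smooth over $A$. At any other point its equation is congruent
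to $-\pi$, hence non-zero, modulo the square of the maximal ideal in
$\mathbb A^{r+1}_A$. So $\Omega$ is regular, and therefore so is $T'$.

\paragraph{The strata.}
On $\Omega$ the ideal of the origin of $T$ becomes $(z_1)$. So $\Phi\cap\Omega$ is
the affine space over $k$ with coordinates $z_2,\dots,z_r,w$. Another chart,
belonging to a translate $g'$ of $g$, meets $\Omega$ where $g'/g$ is invertible. As
$g'$ is a product of one listed generator from each factor of $J$, the function
$g'/g$ is a monomial in $z_1,\dots,z_r,w$.

Number the charts, and filter $\Phi$ by the closed subsets obtained by removing them
one after another. Each successive difference is the part of $\Phi$ lying in one chart
and in no earlier one. It is thus the zero set of some monomials in an affine space.
Sorting its points according to which coordinates vanish, and ordering the pieces by
dimension, stratifies it by powers of $\mathbb G_m$. This proves Proposition
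\ref{prop:model}.\qed

\section{$\ell$-adic comparison}
\label{sec:comparison}

We return to the notation of \S\ref{sec:prelim}, and begin with a single stratum. For
projective $Z$ the following lemma is due to Soul\'e \cite{SoK}.

\begin{lem}
  \label{lem:soule}
  Let $Z$ be a product of $m$ punctured curves over $k$. Then
  $\ch\colon\HM^a(Z,b)\otimes\Ql\to H^a_\ell(Z,b)$ is bijective for all $a$ and all
  $b\ge m-1$.
\end{lem}

\begin{proof}
  Suppose first that $Z$ is projective. Both theories, and $\ch$, extend to Chow
  motives over $k$. The motive of a curve $B$ is
  $\mathbf 1\oplus h^1(B)\oplus\mathbb L$, so $h(Z)$ is a sum of motives
  $N\otimes\mathbb L^{\otimes t}$ with
  \[
  N=h^1(B_1)\otimes\dots\otimes h^1(B_s),\qquad s+t\le m.
  \]
  In both theories $H^a(N\otimes\mathbb L^{\otimes t},b)=H^{a-2t}(N,b-t)$. It is
  therefore enough to treat $N$ in weights $b\ge s-1$.

  The endomorphisms of $h^1(B_j)$ are those of the Jacobian of $B_j$, tensored with
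  $\Q$. By Weil's theorem, its Frobenius endomorphism is killed by a rational
  polynomial whose roots have absolute value $q^{1/2}$. So the Frobenius endomorphism
  of $N$ is killed by a rational polynomial $Q$ whose roots have absolute value
  $q^{s/2}$. Frobenius acts on rational $K$-theory as the Adams operation $\psi^q$
  (see \cite{SoK}), so $Q(q^b)$ kills $\HM^a(N,b)$. If $s\ne2b$, this group is
  therefore zero. So is $H^a_\ell(N,b)$, since the eigenvalues of $\phi$ on the
  twisted $\ell$-adic cohomology of $N$ have absolute value $q^{s/2-b}$.

  If $s=2b$, then $b\ge s-1$ forces $(s,b)=(0,0)$ or $(2,1)$. In the first case
  $N=h(\Spec k)$; the map $\ch$ is the identity of $\Ql$ for $a=0$, and both sides
  vanish otherwise. In the second case $N$ is a summand of $h(W)$, where
  $W=B_1\times B_2$, and it suffices to treat $W$ in weight $1$. The group
  $\HM^a(W,1)$ is $\Pic(W)\otimes\Q$ for $a=2$, is $k^\times\otimes\Q=0$ for $a=1$, and
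  vanishes for all other $a$ (\cite[Theorem 6.1]{Bl}, \cite{Le}). Likewise
  $H^a_\ell(W,1)=0$ for $a\ne2$, by weights. As $\phi$ is semisimple on the cohomology
  of a product of curves, the remaining map is the cycle class map
  \[
  \Pic(W)\otimes\Ql\to H^2(\tilde W,\Ql(1))^{\phi=1}.
  \]
  It is bijective by Tate's theorem \cite[Theorem 4]{Ta} and the finiteness of
  $\Pic^0(W)$.

  In general we use induction on the total number of punctures, for all $m$ at once.
  Write $Z=(B\setminus\{P\})\times Z'$, where $B$ is a punctured curve and
  $P\in B(k)$. By (L) and (P), $\ch$ is a map between the long exact sequences
  \[
  \cdots\to H^{a-2}(Z',b-1)\to H^a(B\times Z',b)\to H^a(Z,b)\to
  H^{a-1}(Z',b-1)\to\cdots
  \]
  of the two theories. Both $Z'$ and $B\times Z'$ have fewer punctures than $Z$, and
  $b-1\ge\dim Z'-1$. The five lemma completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
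  Let $\emptyset=Y_0\subset\dots\subset Y_t=Y$ be the given filtration. We show by
  induction on $\alpha$ that $\ch$ is bijective in weight $n$ and all degrees for
  supports in $Y_\alpha$. There is nothing to prove for $\alpha=0$. Let
  $Z=Y_\alpha\setminus Y_{\alpha-1}$ be a product of $m$ punctured curves. It is a
  regular closed subscheme of $X\setminus Y_{\alpha-1}$ of codimension $c=d+1-m$. By
  (L) and (P), $\ch$ is a map between the long exact sequences
  \[
  \cdots\to H^a_{Y_{\alpha-1}}(X,n)\to H^a_{Y_\alpha}(X,n)\to H^{a-2c}(Z,n-c)\to
  H^{a+1}_{Y_{\alpha-1}}(X,n)\to\cdots
  \]
  of the two theories. The hypothesis $n\ge d$ says exactly that $n-c\ge m-1$. So
  Lemma \ref{lem:soule} applies to $Z$, and the five lemma finishes the proof.
\end{proof}

\end{document}
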